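# A Cellular Decomposition of the Deligne–Mumford Compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial model for the Deligne–Mumford space of stable Riemann surfaces of any genus with at least one labeled point. First we solve a minimal area problem by Jenkins–Strebel differentials. Then we use the solution to build a finite orbicell complex of ribbon graphs and prove that it is homeomorphic to the Deligne–Mumford space. The earlier complexes of Zúñiga and Gadgil are only homotopy equivalent to it.

**Contents.** 1. Introduction. 2. Rescaling Gaps. 3. Cylinder Surfaces. 4. Balanced Ribbon Graphs. 5. Cellular Decompositions.

## 1. Introduction

Throughout, $P$ is a set of $n\ge1$ labels and $d=3g-3+n\ge 1$. We write $\mathcal M_{g,P}$ for the moduli space of $P$-labeled Riemann surfaces of genus $g$, and $\overline{\mathcal M}_{g,P}$ for its Deligne–Mumford compactification. The real oriented blowup of the latter along its boundary [KSV] is $\underline{\mathcal M}_{g,P}$. The simplex spanned by $P$ is $\Delta_P$.

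Metric ribbon graphs decompose $\mathcal M_{g,P}\times\Delta_P$ into orbicells, by work of Harer, Mumford and Thurston [Ha], Penner [Pe], and Bowditch and Epstein [BE]. Kontsevich [Ko] and Looijenga [Lo] compactified this decomposition. Zúñiga [Zu] refined their work and decomposed a space which maps to $\overline{\mathcal M}_{g,P}\times\Delta_P$ by a homotopy equivalence. Related complexes are due to Gadgil [Ga] and to LaFountain and Penner [LP].

The spaces of Zúñiga and Gadgil remember the relative rates at which nodes form. Both authors show that this creates singularities modeled on cones over tori, so these spaces are in general not orbifolds. In genus zero, Rossi and Salvatore [RS] decomposed the Deligne–Mumford space itself, using cacti. In arbitrary genus, triangulations exist by general theorems on algebraic varieties, but those theorems do not describe the cells.

We give such a description for all $g$ and all $n\geq 1$. Our objects are metric ribbon graphs joined by flat cylinders, subject to explicit piecewise linear conditions. We call them balanced surfaces. They form a space $\overline{\mathcal M}^{bal}_{g,P}$, which is glued by piecewise affine maps from finitely many convex polytopes modulo finite groups. The definition of this space involves no complex analysis.

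**Theorem 5.3.** *There is a homeomorphism $\overline\Psi:\overline{\mathcal M}^{bal}_{g,P}\to\overline{\mathcal M}_{g,P}$. It commutes with permutations of $P$, preserves dual graphs and automorphism groups, and is Strebel's map on balanced surfaces without finite cylinders.*

Taking the product with $\Delta_P$ gives a complex homeomorphic to the target of Zúñiga's homotopy equivalence. Remembering a twist at each node gives a second complex $\underline{\mathcal M}^{bal}_{g,P}$.

**Theorem 5.5.** *The map $\overline\Psi$ lifts to a homeomorphism $\underline\Psi:\underline{\mathcal M}^{bal}_{g,P}\to\underline{\mathcal M}_{g,P}$.*

The starting point is Zwiebach's problem [Zw] of minimizing area among metrics in which all essential closed curves are long. It is solved by quadratic differentials in genus zero, but not in general. We instead bound from below the boundary length of each subsurface, by an amount that grows with its complexity. The new problem is always solved by a Jenkins–Strebel differential (Theorem 3.5). Next we force a cylinder to widen as it becomes long, so that all nodes have the same circumference. This removes the extra parameters of the earlier compactifications.

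Truncations that grow with complexity appear in the work of Bux, Smillie and Vogtmann on Outer space [BSV]. Varying weights along a collar is an idea used by Salvatore [Sa].

## 2. Rescaling Gaps

We will need to change the heights of cylinders without disturbing the small linear relations among them. The tool is a linear form of cylindrical decomposition. Put
$$H_1=2^d\,d!,\qquad H_{k+1}=2H_k^2,\qquad C=dH_d+1 .$$

A **height sequence** is a sequence $\infty\ge y_1\ge\dots\ge y_d\ge y_{d+1}=0$. Its **gaps** are
$$u_k=\max(y_k-Cy_{k+1},0)\ \text{ if } y_k<\infty,\qquad u_k=\infty\ \text{ if } y_k=\infty .$$
A vector $u'\in[0,\infty]^d$ is **admissible** for $y$ if its zeros and infinities are in the same places as those of $u$. A **form of level $k$** is a linear form in $y_k,\dots,y_d$ with integer coefficients of absolute value at most $H_k$.

**Lemma 2.1.** *To each admissible $u'$ one can assign a height sequence $y[u']$ with gaps $u'$ so that the following hold.*

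1. *$y[u]=y$ and $y[u'][u'']=y[u'']$.*
2. *If $y_k<\infty$, every form of level $k$ has the same sign ($+$, $0$ or $-$) on $y$ and on $y[u']$.*
3. *The finite entries are $y[u']_i=\sum_{j\ge i}v_{ij}u'_j$, where $v_{ii}=1$ and the $v_{ij}\in[1,C^d]$ depend only on $y$.*
4. *A finite entry $y[u']_k$ is a continuous function of $(y_j,u'_j)_{j\ge k}$.*

*Proof.* We define $y'=y[u']$ by descending induction, starting from $y'_d=u'_d$. Infinite entries stay infinite. Suppose that $y_k$ is finite and that $y'_{k+1},\dots,y'_d$ are defined.

Each form of level $k$ that involves $y_k$ vanishes on a graph $y_k=L(y_{k+1},\dots,y_d)$. Call these functions $L$, together with $Cy_{k+1}$, the *sections*. The function $y_{k+1}$ is one of them.

The difference of two sections of the first kind is a multiple of a form of level $k+1$. If $y_{k+1}>0$, then $Cy_{k+1}$ exceeds all other sections. If $y_{k+1}=0$, all sections vanish. So the sections are ordered in the same way at $y$ and at $y'$.

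Let $f$ be the increasing map that sends each $L(y)$ to $L(y')$ and is affine between consecutive values. Set
$$y'_k=f(y_k-u_k)+u'_k .$$
Then $y'_k$ has the same position among the sections as $y_k$, and its gap is $u'_k$. Properties (1), (2) and (4) follow.

Moreover $y'_k-u'_k$ is a fixed convex combination of two sections evaluated at $y'$, so it is linear in $u'$. It lies between $y'_{k+1}$ and $Cy'_{k+1}$ for every admissible $u'$. Hence $v_{k+1,j}\le v_{kj}\le Cv_{k+1,j}$ whenever $j>k$ and $u_j\ne0$. The coefficients with $u_j=0$ may be set equal to $1$. This proves (3). ∎

**Corollary 2.2.** *If the finite part of $y$ lies in a cone generated by vectors with entries in $\{0,1,2\}$, then so does the finite part of $y[u']$.*

*Proof.* By Carathéodory's theorem we may assume that the generators are independent. Complete them to a basis with coordinate vectors. By Cramer's rule the cone is defined by the signs of integer forms with coefficients bounded by $H_1$. ∎

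## 3. Cylinder Surfaces

### 3.1. Jenkins–Strebel Differentials

Let $S$ be an oriented surface of genus $g$ with punctures $P$. A **curve** is an isotopy class of simple closed curves in $S$ bounding neither a disc nor a once-punctured disc. Two curves **cross** if their geometric intersection number $i(\cdot,\cdot)$ is positive.

For a stable surface $X$, let $X^\circ$ be the complement of its nodes and labeled points. We identify $X^\circ$ with the complement in $S$ of some disjoint curves, which we also call nodes. All our constructions are natural under a change of this identification.

Let $V(X)$ be the finite-dimensional affine space of holomorphic quadratic differentials on $X^\circ$ with leading term $-dz^2/(4\pi^2z^2)$ at every puncture. For $q\in V(X)$ the metric $\rho=|q|^{1/2}$ is complete and non-positively curved. If a curve $\alpha$ crosses no node, let $\ell(\alpha)$ be the infimum of the $\rho$-lengths of loops in $X^\circ$ representing it. We extend $\ell$ linearly to sums of curves. Loops around a puncture have length at least $1$, and $\ell=1$ on nodes.

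A **cylinder surface** is a pair $x=(X,q)$, with $q\in V(X)$, whose non-critical horizontal trajectories are all closed. Its critical graph is a possibly disconnected metric ribbon graph with valences at least three. The rest of $X^\circ$ consists of half-infinite cylinders of circumference $1$ at the punctures and of finite cylinders. Conversely, any such gluing of flat cylinders to a metric ribbon graph is a cylinder surface.

The nodes and the cores of the finite cylinders are the **cylinder curves**. There are at most $d$ of them. The height of a finite cylinder with core $\gamma$ is $b_\gamma$. We put $b_\gamma=\infty$ for nodes and $b_\gamma=0$ for all other curves. We write $b=\sum b_\gamma\gamma$, where the sum is over the *finite* cylinders.

If $\alpha$ crosses no cylinder curve, it is represented by a reduced closed edge path in the critical graph. This path is a geodesic, so its length is $\ell(\alpha)$.

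We use the following existence theorem.

**Theorem 3.1** (Strebel [St] for $b=0$, Liu [Li] in general). *Let $b$ be a non-negative combination of pairwise disjoint, non-peripheral curves in $X^\circ$. There is a unique $q_b\in V(X)$ which makes $X$ a cylinder surface whose finite cylinders have the cores and heights prescribed by $b$.*

List the heights of the cylinder curves of $x$ in decreasing order and pad with zeros. This is a height sequence $y$, whose gaps we call the gaps of $x$. For admissible $u'$, the **rescaling** $x[u']$ is obtained by stretching the cylinders vertically to the heights $y[u']$. By Lemma 2.1(2), the order of the heights, ties included, does not change.

### 3.2. Domains

A **domain** is an isotopy class of compact connected subsurfaces $Y\subset S$ all of whose boundary components are curves. Annuli are allowed. We regard $\partial Y$ as a sum of curves with coefficients $1$ or $2$. If $Y$ has genus $h$ and $r$ boundary components, its **complexity** is $c(Y)=3h-2+r\geq 0$.

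Attaching a connected surface of genus $h$ with $r$ boundary circles along $j\ge1$ of them changes $c$ by $3h+r+j-3$. This is positive unless the attached surface is a disc or a collar. So $c$ increases strictly under inclusions of distinct domains. Comparing with a compact core of $S$ gives $c(Y)\le d$.

Fix $0<\epsilon\le3^{-d-2}$ and put
$$\epsilon_Y=2\cdot3^{c(Y)}\epsilon<\tfrac13 .$$

A **weight** on $X$ is a function $t$ from curves to $[0,1]$ which equals $1$ on nodes and is supported on pairwise disjoint curves. Let $\mathcal D_t$ be the set of domains whose boundary does not cross the support of $t$. Put
$$\epsilon_Y(t)=\begin{cases}2\epsilon+2(1-\epsilon)t_\gamma&\text{if $Y$ is the annulus with core $\gamma$,}\\ \epsilon_Y&\text{otherwise.}\end{cases}$$
A domain $Y\in\mathcal D_t$ is **tight** if $\ell(\partial Y)=\epsilon_Y(t)$.

**Definition 3.2.** A cylinder surface is **$t$-balanced** if:

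- **(B1)** $\ell(\partial Y)\ge\epsilon_Y(t)$ for all $Y\in\mathcal D_t$;
- **(B2)** $b$ is a non-negative combination of boundaries of tight domains.

Let $\mathcal N$ be the set of cylinder surfaces all of whose cylinders have circumference in $[\epsilon,1]$. Every $t$-balanced surface lies in $\mathcal N$.

**Lemma 3.3.** *If (B1) fails for a cylinder surface, then it fails for a domain whose boundary crosses the boundary of no tight domain.*

*Proof.* Choose $A\in\mathcal D_t$ of maximal complexity among the domains violating (B1). Suppose that $\partial A$ crosses $\partial B$ with $B$ tight. Then neither domain is an annulus around a curve in the support of $t$. Hence
$$\ell(\partial A)+\ell(\partial B)<\epsilon_A+\epsilon_B<1 .$$
In particular, neither boundary contains a node.

Let $\sigma$ be the hyperbolic metric of $X^\circ$. For $\delta>0$ the metric $(\rho^4+\delta\sigma^4)^{1/4}$ is smooth, complete and negatively curved. Its closed geodesics therefore realize curves as simple loops, and non-crossing curves as disjoint loops. Their lengths decrease to $\ell$ as $\delta\to0$.

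Take nearby parallel copies of these geodesics. They represent $A$ and $B$ by subsurfaces whose boundaries are transverse, avoid the support of $t$, and have total $\rho$-length less than $\epsilon_A+\epsilon_B$.

Let $W$ be the union of $A\cup B$ with its complementary discs in $S$. It is connected, and $\partial W\subset\partial A\cup\partial B$. No component of $\partial W$ bounds a disc. None surrounds a puncture, since each has length less than $1$. Thus $W\in\mathcal D_t$.

Since $\partial A$ and $\partial B$ cross inside $W$, the domain $W$ differs from both $A$ and $B$. So $c(W)>\max(c(A),c(B))$, and
$$\ell(\partial W)<\epsilon_A+\epsilon_B<\epsilon_W.$$
This contradicts the choice of $A$. ∎

**Corollary 3.4.** *Suppose that $t$ is supported on cylinder curves of $x$. If (B2) holds, it suffices to check (B1) on the domains whose boundary crosses no cylinder curve. If $x$ is $t$-balanced, so is every rescaling of $x$.*

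*Proof.* By (B2), the core of each finite cylinder lies in the boundary of a tight domain. So the first claim follows from Lemma 3.3. The lengths that remain to be checked do not depend on the heights, and (B2) is preserved by Corollary 2.2. ∎

### 3.3. A Minimal Area Problem

Let $\rho_0=|q_0|^{1/2}$. A **competitor** is a continuous conformal metric $\rho'$ on $X^\circ$ such that loops around punctures have length at least $1$, and $\rho'-\rho_0$ is bounded in a local coordinate at each puncture. Every $q\in V(X)$ gives a competitor. The **reduced area** is the convergent integral $a(\rho')=\int(\rho'^2-\rho_0^2)$.

**Theorem 3.5.** *For every stable surface $X$ and every weight $t$, exactly one $q\in V(X)$ makes $(X,q)$ a $t$-balanced cylinder surface. Its metric is the unique minimizer of reduced area among competitors satisfying (B1).*

*Proof.* Let $\rho=|q_b|^{1/2}$, and let $\rho'$ be a competitor with length function $\ell'$. Integrating over the horizontal circles of $q_b$ gives the classical length–area inequality $\int\rho(\rho'-\rho)\ge\ell'(b)-\ell(b)$; the infinite cylinders contribute non-negatively. With the $L^2$ norm this reads
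$$a(\rho')-a(\rho)\ \ge\ \|\rho'-\rho\|^2+2\big(\ell'(b)-\ell(b)\big). \tag{3.1}$$
Taking $b=0$ shows that $a\ge0$.

For $\mathcal Y\subset\mathcal D_t$, call $q_b$ a *solution for $\mathcal Y$* if (B1) and (B2) hold with $\mathcal Y$ in place of $\mathcal D_t$. If $q_b$ is a solution and $\rho'$ satisfies the inequalities of $\mathcal Y$, then $\ell'(b)\ge\ell(b)$. By (3.1), $\rho$ is then the unique minimizer for these inequalities. Since $|q|$ and the leading terms determine $q$, solutions are unique.

It remains to prove existence. Domains with a node in their boundary satisfy (B1) automatically, and we discard them.

*Step 1: continuity.* If $q_j\to q$ in $V(X)$, the distance functions converge locally uniformly. Essential non-peripheral loops of bounded $q_j$-length stay in a compact set, so the Arzelà–Ascoli theorem applies to them. This has two consequences. First, each $\ell(\alpha)$ is continuous on $V(X)$. Second, given a compact subset of $V(X)$, only finitely many curves have length at most $1$ at some point of it.

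The integral of $|q|$ over a large compact set is a norm. So a bound on $\|\rho-\rho_0\|$ confines $q$ to a compact set, and $\ell(\alpha)=O(1+\|\rho-\rho_0\|)$ for fixed $\alpha$. Adding the two inequalities (3.1) for $q_b$ and $q_{b'}$ gives
$$\|\rho-\rho'\|^2\le(\ell-\ell')(b-b').$$
It follows that $q_b$ depends continuously on $b$, as $b$ ranges over the non-negative combinations of fixed disjoint curves.

*Step 2: non-crossing families.* Let $\mathcal Y$ be a finite family with pairwise non-crossing boundaries. For $\lambda\in\mathbb R_{\ge0}^{\mathcal Y}$ put $b=\sum\lambda_Y\partial Y$ and $|\lambda|=\sum\lambda_Y$. Put $F_Y(\lambda)=\ell(\partial Y)-\epsilon_Y(t)$, with lengths measured in $q_b$.

Fix a competitor $\rho_*$ in which every non-peripheral curve of $X^\circ$ has length at least $3$. To obtain one, add to $\rho_0$ a large multiple of the hyperbolic metric, cut off far out in the cusps.

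Consider the simplex $|\lambda|\le a(\rho_*)+1$. As in [HS], apply Brouwer's theorem to $\lambda\mapsto\lambda-F(\lambda)$ followed by the nearest point projection to the simplex. A fixed point $\lambda$ satisfies $\langle F(\lambda),\lambda'-\lambda\rangle\ge0$ for all $\lambda'$ in the simplex.

Taking $\lambda'=0$ gives $\ell(b)\le2|\lambda|$. Then (3.1) gives
$$\|\rho_*-\rho\|^2+2|\lambda|\le a(\rho_*). \tag{3.2}$$
So $\lambda$ is not on the outer face of the simplex. Hence $F_Y(\lambda)\ge0$ and $\lambda_YF_Y(\lambda)=0$ for all $Y$. This is a solution $q_{\mathcal Y}$ for $\mathcal Y$.

*Step 3: all domains.* By (3.2) the differentials $q_{\mathcal Y}$ lie in one compact set. Each is also the solution for the tight members of $\mathcal Y$, whose boundary curves have length at most $1$. By Step 1 there are only finitely many such domains, and so only finitely many distinct $q_{\mathcal Y}$.

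Choose one of largest reduced area, with all members of $\mathcal Y$ tight. If it violated (B1), Lemma 3.3 would give a violated domain $A$ such that $\mathcal Y\cup\{A\}$ is non-crossing. The solution for this larger family would have strictly larger reduced area, a contradiction. ∎

### 3.4. Long Cylinders

For a curve $\alpha$ of hyperbolic length $L_\alpha$ in $X^\circ$, put $m_\alpha=\pi/L_\alpha$. This is the modulus of the annular cover associated with $\alpha$. Put $m_\alpha=\infty$ for nodes and $m_\alpha=0$ for curves crossing a node. By the collar lemma, curves with $m_\alpha>2$ are pairwise disjoint. Let
$$K=1+(2d+n)/\epsilon .$$

**Lemma 3.6.** *Let $x\in\mathcal N$.*

1. *If $\alpha$ crosses no node and $\ell(\alpha)\ge\epsilon$, then $b_\alpha/\ell(\alpha)\le m_\alpha\le b_\alpha/\ell(\alpha)+K$.*
2. *If $x$ is $t$-balanced and $m>2$ on the support of $t$, then $m_\alpha\le K$ for every curve $\alpha$ that is not a cylinder curve.*
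3. *Vary the finite heights at logarithmic rates $\eta_\delta=\dot b_\delta/b_\delta\in[-1,1]$. Then $|\dot m_\gamma-\eta_\gamma m_\gamma|\le2K$ for every finite cylinder $\gamma$.*

*Proof.* (1) We may assume that $\alpha$ is not a node. Its cylinder, if there is one, lifts to the annular cover. This gives the lower bound.

Put $L=\ell(\alpha)$. Restrict $\rho$ to the union of this cylinder with the $L$-neighborhood of the critical graph. The restricted metric has area at most $b_\alpha L+(2d+n)L$. A loop in the class $\alpha$ that leaves this set must also meet the critical graph. So every loop in the class has restricted length at least $L$. Hence every embedded annulus with core $\alpha$ has modulus at most $b_\alpha/L+K-1$.

On the other hand, as in [Ma], the hyperbolic collar of $\alpha$ has modulus
$$\big(\pi-2\arctan\sinh(L_\alpha/2)\big)/L_\alpha\ge m_\alpha-1.$$

(2) If $\alpha$ crosses the support of $t$, then $m_\alpha\le2$. Otherwise (B1) gives $\ell(\alpha)\ge\epsilon$, and (1) applies.

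(3) Let $w$ be the harmonic function on the annular cover of $\gamma$ with boundary values $0$ and $m_\gamma$. Its flux is $1$ and its Dirichlet integral is $m_\gamma$. Let $w_h$ and $w_v$ be its horizontal and vertical derivatives in the flat metric. The first variation of the Dirichlet integral (Gardiner's formula [Gr]) gives
$$\dot m_\gamma=\int\eta\,(w_v^2-w_h^2).$$
Here $\eta=\eta_\delta$ over the finite cylinder $\delta$, and $\eta=0$ over the infinite ones.

Let $J$ be the integral of $w_v^2$ over the annular lift of the cylinder $\gamma$. The Cauchy–Schwarz inequality on each horizontal circle gives $J\ge b_\gamma/\ell(\gamma)\ge m_\gamma-K$. Therefore $|\dot m_\gamma-\eta_\gamma m_\gamma|\le2(m_\gamma-J)\le2K$. ∎

## 4. Balanced Ribbon Graphs

### 4.1. The Cells

Let $\phi:[0,\infty]\to[0,1]$ equal $0$ on $[0,1]$, equal $1$ on $[2,\infty]$, and be affine on $[1,2]$. The gaps of a cylinder surface $x$ define a weight
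$$t^x_\gamma=\max\{\phi(u_k): y_k\le b_\gamma\},$$
where an empty maximum is $0$. On the $j$-th highest cylinder curve this equals $\max_{k\ge j}\phi(u_k)$, however ties are ordered. In particular, $t^x$ is continuous in the heights, and it vanishes on curves of height at most $1$.

**Definition 4.1.** A cylinder surface $x$ is **balanced** if its finite gaps are less than $3$ and it is $t^x$-balanced. The set of isomorphism classes of balanced surfaces is $\overline{\mathcal M}^{bal}_{g,P}$.

Thus, as the $k$-th gap grows from $1$ to $2$, the $k$ highest cylinders are forced to widen to circumference $1$. When the gap reaches $3$ they will become nodes.

From each corner of the critical graph that faces a finite cylinder, draw the vertical segment across that cylinder. The result is the **tiled graph** $\Gamma$ of $x$. It is a ribbon graph with horizontal and vertical edges. Its faces are rectangles and punctured faces, and the punctured faces are either labeled by $P$ or paired into nodes. There are finitely many tiled graphs of type $(g,P)$.

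A cylinder surface with tiled graph $\Gamma$ is given by a positive length for each horizontal edge and a positive height for each finite cylinder. The only conditions are that the top and bottom of each rectangle have equal length and that each punctured face has perimeter $1$. These data form a relatively open convex polyhedron $U_\Gamma$.

Let $\mathcal D_\Gamma$ be the finite set of domains whose boundary curves cross no cylinder curve and run over each edge at most $1/\epsilon$ times. The inequalities (B1) for $\mathcal D_\Gamma$ force every cycle of the critical graph to have length at least $\epsilon$. A reduced closed path that runs over some edge more than $1/\epsilon$ times then has length greater than $1$. By Corollary 3.4, only $\mathcal D_\Gamma$ matters in Definition 4.1.

Partition $U_\Gamma$ according to the signs of the following functions:

- the integer forms in the finite heights with coefficients bounded by $H_1$;
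- the pairwise differences of the numbers $1$, $2$, $3$ and the finite $y_k-Cy_{k+1}$;
- the functions $\ell(\partial Y)-\epsilon_Y(t^x)$ for $Y\in\mathcal D_\Gamma$.

The functions on each line are affine once the signs on the previous lines are fixed. So each part is a relatively open convex polyhedron. The signs also decide whether a surface is balanced; for (B2), see the proof of Corollary 2.2. The balanced parts are bounded, by Lemma 2.1(3). We call them **cells**.

We have obtained a finite partition
$$\overline{\mathcal M}^{bal}_{g,P}=\coprod_Q Q/\operatorname{Aut}Q .$$
Here $Q$ runs over the cells up to isomorphism, and $\operatorname{Aut}Q$ is the stabilizer of $Q$ in $\operatorname{Aut}\Gamma$. We write $x(p)$ for the surface given by $p\in Q$.

### 4.2. Collapse

Let $p$ lie in the closed polytope $\overline Q$. The **collapse** $x(p)$ is defined in two steps.

1. Shrink the edges and rectangles to the sizes given by $p$, some of which may be zero.
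2. If some gap equals $3$, let $r$ be the largest index of such a gap. Turn the $r$ highest cylinder curves into nodes, by cutting their cylinders in the middle and extending both halves to infinity.

To analyze the collapse we use the theorem of Gardiner and Masur [GM, Theorem 3.1]. On a closed surface of genus at least two, the horizontal and vertical foliations identify the space of marked non-zero holomorphic quadratic differentials homeomorphically with the space of *binding* pairs $(h,\nu)$ of measured foliations. A pair is binding if $i(h,\kappa)+i(\nu,\kappa)>0$ for every non-zero measured foliation $\kappa$.

**Proposition 4.2.** *Let $Q$ be a cell and $p\in\overline Q$.*

1. *The collapse $x(p)$ is a balanced surface of type $(g,P)$.*
2. *The polytope $\overline Q$ is a finite union of relatively open polytopes, on each of which $p\mapsto x(p)$ is given by an affine map to a cell.*
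3. *Let $p_j\in Q$ tend to $p$. Replace the finite heights of $x(p_j)$ by positive numbers $b^j_\gamma$ tending to $b^*_\gamma\in[0,\infty]$. Assume that $b^*_\gamma$ is $0$, respectively $\infty$, exactly when the height of $\gamma$ in $x(p)$ is. Then the resulting stable surfaces $X_j$ converge to the surface $X^*$ given by $x(p)$ with heights $b^*$. The numbers $m_\gamma$ of the cylinder curves of $Q$ converge as well.*

*Proof.* Take sequences as in (3); they exist for every $p$. Let $\Lambda$ be the set of cylinder curves of $Q$ with non-zero height at $p$, and let $t=\lim t^{x(p_j)}$.

*Step 1: the limit foliation.* For each component of the punctured surface, cut the infinite cylinders at height $1$ and take the double $D$. The vertical foliation of $D$ does not depend on the heights. It is carried by the train track dual to the tiling, with the horizontal edge lengths as weights. So it converges to a measured foliation $\nu$ that depends only on $p$ (see [PH]).

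The flat length of a curve is at most the sum of its intersection numbers with the two foliations. If the curve does not cross $\Lambda$, its intersection number with the horizontal foliation of $x(p_j)$ tends to zero. For large $j$, the weight $t^{x(p_j)}$ is supported in $\Lambda$. So (B1) gives
$$i(\nu,\partial Y)\ge\epsilon_Y(t)\quad\text{whenever $\partial Y$ does not cross }\Lambda. \tag{4.1}$$

*Step 2: the limit differential.* Give the doubles the heights $b^j_\gamma$, except that heights tending to infinity are replaced by $1$. Call the resulting differentials $q_j$. Their horizontal foliations converge to a weighted multicurve $h$. Its support consists of the doubling circles and two copies of each curve of $\Lambda$ that is a finite cylinder of the component.

We claim that $(h,\nu)$ is binding. Otherwise some minimal measured lamination has zero intersection with both. Either it is a curve not crossing $h$, or it fills a subsurface in the complement of $h$. In the second case the boundary curves of that subsurface also have zero intersection with $h$ and $\nu$. Both cases contradict (4.1) for annuli, since the doubling circles have $\nu$-measure $1$.

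By the Gardiner–Masur theorem, the $q_j$ converge to a differential $q_*$ with foliations $(h,\nu)$. It is symmetric by uniqueness, and its horizontal cylinders are given by $h$. Identify the underlying surfaces by diffeomorphisms under which the complex structures and differentials converge smoothly.

The affine parametrizations of the rectangles now subconverge to maps that respect the gluings. Rectangles of positive limiting area tile the cylinders of $q_*$, and the others shrink to segments or points. Thus $q_*$ is the double of the surface produced by the first step of the collapse, up to a change of the positive heights. In particular, that surface is a cylinder surface of type $(g,P)$.

*Step 3: proof of (1).* On this surface, $\ell(\alpha)=i(\nu,\alpha)$ for curves not crossing $\Lambda$. Condition (B2) passes to the limit, because the tight domains in $\mathcal D_\Gamma$ are the same throughout $Q$ and generate a closed cone. Then (B1) follows from (4.1) and Corollary 3.4.

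A cylinder cut in the second step has weight $1$, hence circumference $1$. The only tight domain having its core in the boundary is its own annulus. So turning it into a node preserves (B1), (B2) and the weight. The remaining finite gaps are less than $3$.

*Step 4: proof of (2).* The core of a cylinder that shrinks to height zero becomes a closed geodesic of length at most $1$ in the new critical graph. All cycles of that graph have length at least $\epsilon$. So the geodesic passes through a given point at most $1/\epsilon$ times.

Hence a generic vertical leaf crosses at most $d/\epsilon$ rectangles of height zero between leaving one surviving cylinder and entering the next. The new gluing is therefore determined by a bounded number of comparisons between integer combinations of the old edge lengths. Once their outcomes are fixed, the new tiled graph is constant and its edge lengths are linear in $p$. Subdividing by the signs that define the target cells gives (2).

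*Step 5: proof of (3).* On compact parts of a surviving cylinder the flat coordinates converge, and so do the heights. After a small isotopy, the diffeomorphisms of Step 2 therefore match the middle circles of these cylinders affinely. Their dilatations still tend to $1$. Now restore the missing pieces of cylinder along the middle circles.

This exhibits $X_j$ as the result of two operations on $X^*$. The first is a quasiconformal deformation, conformal near the punctures, whose Beltrami coefficient tends to zero. The second is a plumbing of the new nodes, with parameters of fixed argument and absolute value $\exp(-2\pi(b^j_\gamma-1)/\ell_j(\gamma))$, where $\ell_j(\gamma)\le 1$ is the circumference. These parameters tend to zero. So $X_j\to X^*$ in augmented Teichmüller space (see [HK]), which gives (3). ∎

We give $\overline{\mathcal M}^{bal}_{g,P}$ the quotient topology from $\coprod\overline Q$. It is compact.

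**Remark 4.3.** Order the cells by decreasing number of nodes. Break ties by the number of finite cylinders, then the number of horizontal edges, then the dimension, all increasing. Then $\overline Q-Q$ maps into cells that precede $Q$. Indeed, at a boundary point one of four things happens: a node appears, a cylinder disappears, an edge is contracted, or the point lies in a cell of $U_\Gamma$ that is a proper face of $Q$.

**Example 4.4.** Let $(g,n)=(1,1)$. All domains are annuli. The balanced surfaces without finite cylinders or nodes are the theta graphs with $e_1+e_2+e_3=\frac12$ and $e_i+e_j\ge\epsilon$ for $i\neq j$, where one edge may be contracted. Up to isomorphism they form a closed disc.

Next come the surfaces with one cylinder, of height $0<b<3$, circumference $\epsilon+(1-\epsilon)\phi(b)$ and arbitrary twist. They form an annulus attached to the disc at $b=0$. The circle $b=3$ collapses to the nodal surface, and we obtain a sphere.

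## 5. Cellular Decompositions

### 5.1. Correcting the Heights

Theorem 3.5 needs a weight determined by the stable surface, whereas $t^x$ is determined by the heights. We reconcile the two by a rescaling.

Fix a number $R$, sufficiently large in terms of $g$, $n$ and $\epsilon$. Implied constants below do not depend on $R$. Put $N_k=e^{10R(d+1-k)}$.

For $x\in\mathcal N$, let $\mu_1\ge\dots\ge\mu_d$ be the numbers $m_\gamma$ of its cylinder curves, padded with zeros. On cylinder curves put
$$\tau^x_\gamma=\max\{\phi(\mu_k/N_k):\mu_k\le m_\gamma\},$$
and put $\tau^x=0$ on other curves.

For a stable surface $X$, define $\tau^X$ by the same formula using *all* curves, so that $\mu_k$ is the $k$-th largest of all the $m_\alpha$. Since $m>N_d>2$ on its support, $\tau^X$ is a weight. If $X$ underlies $x$ and $m\le K$ off the cylinder curves, then $\tau^x=\tau^X$, because $K<N_d$.

Write $z_k=\log(u_k/N_k)\in[-\infty,\infty]$. Lemma 3.6(1) gives $y_k\le\mu_k\le y_k/\epsilon+K$.

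Suppose that $z_k\ge-3R$ and that $z_j\le3R$ for all $j>k$. Then $u_k\ge e^{7R}$, and $u_j\le e^{-4R}u_k$ for $j>k$. Lemmas 2.1(3) and 3.6(1) show that
$$u_k\le\mu_k\le 2u_k/\epsilon,\qquad \{\gamma: b_\gamma\ge y_k\}=\{\gamma: m_\gamma\ge\mu_k\}. \tag{5.1}$$
Here $\gamma$ ranges over cylinder curves, and both sets have exactly $k$ elements.

Let $\Omega_k\subset\mathcal N$ be the set where $|z_k|\le3R$ and $z_j\le3R$ for all $j>k$. On $\Omega_k$ put
$$E_k=\log(\mu_k/u_k)\in[0,\log(2/\epsilon)].$$
Let $\omega$ equal $1$ on $[0,R]$, equal $0$ on $[2R,\infty]$, and be affine in between. Put
$$s_k=\omega\big(\max(|z_k|,z_{k+1},\dots,z_d)\big)\,E_k$$
on $\Omega_k$, and $s_k=0$ elsewhere. Define $G(x)$ to be the rescaling of $x$ with gaps $e^{s_k}u_k$.

**Lemma 5.1.** *The map $G:\mathcal N\to\mathcal N$ is a bijection.*

*Proof.* Given $x$, let $I=\{k:|z_k|\le3R\}$. The rescalings of $x$ that keep $z_k$ in $[-3R,3R]$ for $k\in I$ and fix the other gaps form a cube. These cubes partition $\mathcal N$. Each is preserved by $G$, because $0\le s_k<R$, and $s_k=0$ when $|z_k|\ge2R$.

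We show that $s=(s_k)_{k\in I}$ is a contraction on the cube, in the maximum norm. For $k\in I$, either $s_k$ vanishes on the cube or the cube lies in $\Omega_k$. In the second case, (5.1) shows that $\mu_k$ is the minimum of $m_\gamma$ over a fixed set of $k$ curves.

Move in the cube with $|\dot z|_\infty\le1$. By Lemma 2.1(3), all logarithmic rates $\eta_\delta$ lie in $[-1,1]$. Let $\gamma$ attain the minimum at the current point, and say $b_\gamma=y_i$ with $i\le k$. Then
$$b_\gamma=\sum_{j\ge i}v_{ij}u_j\le\mu_k\le2u_k/\epsilon .$$
An index $j\in I$ with $j<k$ has $u_j\ge e^{4R}u_k$, so it cannot occur in this sum. The terms with $j>k$ are $O(e^{-4R})u_k$. Hence
$$\eta_\gamma=\beta\,\dot z_k+O(e^{-4R}),\qquad\beta=v_{ik}u_k/b_\gamma\in[\epsilon/2,1].$$

By Lemma 3.6(3), $\dot m_\gamma/m_\gamma=\eta_\gamma+O(e^{-7R})$. So $E_k$ has Lipschitz constant at most $1-\epsilon/2+O(e^{-4R})$. The cutoff adds at most $\log(2/\epsilon)/R$. For large $R$ the total is less than $1$.

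Extend $s$ to $\mathbb R^I$ by composing with the coordinatewise retraction onto the cube. By the contraction principle, $z\mapsto z+s(z)$ is a bijection of $\mathbb R^I$. It fixes every coordinate of absolute value at least $2R$, so it restricts to a bijection of the cube. ∎

Fix a homeomorphism $\theta:[0,3)\to[0,\infty)$ that is the identity on $[0,2]$. Let $\mathcal N_3\subset\mathcal N$ be the set where all finite gaps are less than $3$. Replacing each finite gap $u_k$ by $N_k\theta(u_k)$ is a bijection $\Theta:\mathcal N_3\to\mathcal N$. Put
$$\hat x=G^{-1}\Theta(x).$$
The map $x\mapsto\hat x$ is a bijection $\mathcal N_3\to\mathcal N$, and $\hat x$ is a rescaling of $x$.

**Lemma 5.2.** *For $x\in\mathcal N_3$ we have $t^x=\tau^{\hat x}$.*

*Proof.* Let $y_k,z_k,s_k,\mu_k$ refer to $\hat x$. Since $\phi\circ\theta=\phi$, the $k$-th term in the definition of $t^x$ is $\phi(e^{z_k+s_k})$. The $k$-th term for $\tau^{\hat x}$ is $\phi(\mu_k/N_k)$. Let $r$ be the largest index with $z_r>R$, or $0$ if there is none.

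If $k>r$ and $z_k<-R$, then $y_k=O(e^{-R})N_k$, and both terms vanish.

If $k>r$ and $z_k\ge-R$, then $s_k=E_k$, so the two terms are equal. By (5.1) they apply to the same curves.

If $k=r$, then by (5.1) both terms equal $1$ and apply to the same $r$ curves. The terms with $k<r$ apply only to curves among these, so they have no effect. ∎

### 5.2. The Homeomorphisms

For a balanced surface $x$, let $\overline\Psi(x)$ be the stable surface underlying $\hat x$.

**Theorem 5.3.** *The map $\overline\Psi:\overline{\mathcal M}^{bal}_{g,P}\to\overline{\mathcal M}_{g,P}$ is a homeomorphism. It commutes with permutations of $P$, preserves dual graphs and automorphism groups, and is Strebel's map on balanced surfaces without finite cylinders.*

*Proof.* *Injectivity.* Let $x$ be balanced and let $X=\overline\Psi(x)$. By Corollary 3.4 and Lemma 5.2, $\hat x$ is $\tau^{\hat x}$-balanced. Lemma 3.6(2) gives $\tau^{\hat x}=\tau^X$. By Theorem 3.5, $X$ determines $\hat x$, and hence $x$.

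*Surjectivity.* Given $X$, take its $\tau^X$-balanced cylinder surface and write it as $\hat x$ with $x\in\mathcal N_3$. Lemmas 3.6(2) and 5.2 give $\tau^X=\tau^{\hat x}=t^x$. By Corollary 3.4, $x$ is balanced.

*Continuity.* Each cell $Q$ is dense in $\overline Q$, and the target is metrizable. So it suffices to show that every sequence $p_j\in Q$ converging to $p\in\overline Q$ has a subsequence along which $\overline\Psi(x(p_j))\to\overline\Psi(x(p))$.

Write $x_j=x(p_j)$. The finite gaps of $\hat x_j$ are
$$u_k(\hat x_j)=e^{-s_k(\hat x_j)}N_k\,\theta(u_k(x_j)).$$
Pass to a subsequence along which the bounded numbers $s_k(\hat x_j)$ converge. Let $r$ be the number of nodes of $x(p)$. For $k>r$ these gaps converge to finite limits $u_k^*$, which vanish exactly when the gaps of $x(p)$ do. Put $u^*_k=\infty$ for $k\le r$, and let $x^*=x(p)[u^*]$.

By Lemma 2.1(4), the heights of $\hat x_j$ with index greater than $r$ converge to those of $x^*$. The others are at least $u_r(\hat x_j)$, which tends to infinity. By Proposition 4.2(3), $\overline\Psi(x_j)$ converges to the surface underlying $x^*$, and the numbers $m_\gamma$ converge.

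It follows that $s_k(\hat x_j)\to s_k(x^*)$ for $k>r$. Indeed, the cutoff factors converge. If their limit is zero, we use the boundedness of $E_k$. Otherwise the surfaces eventually lie in $\Omega_k$, where $\mu_k$ is the minimum of $m_\gamma$ over a fixed set of curves.

Therefore $G(x^*)=\Theta(x(p))$. This says that the limit surface is $\overline\Psi(x(p))$.

A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. All our constructions commute with relabeling. Rescaling changes neither the dual graph nor the automorphisms of a cylinder surface, and by uniqueness in Theorem 3.5 every automorphism of $X$ preserves $\hat x$. Finally, $\hat x=x$ when there are no finite cylinders. ∎

**Corollary 5.4.** *The sets $Q/\operatorname{Aut}Q$ form a finite orbicell decomposition of $\overline{\mathcal M}_{g,P}$, invariant under permutations of $P$, in which every boundary stratum is a union of orbicells. Subdividing the polytopes by hyperplanes gives a finite CW structure in which the closure of each cell is a union of cells. Taking products with the faces of $\Delta_P$ gives such decompositions of $\overline{\mathcal M}_{g,P}\times\Delta_P$.*

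*Proof.* The map $\overline Q/\operatorname{Aut}Q\to\overline{\mathcal M}_{g,P}$ is closed. By Remark 4.3 it sends the boundary into earlier orbicells, so it embeds $Q/\operatorname{Aut}Q$. The dual graph is constant on $Q$. This proves the first claim.

Now subdivide the cells from last to first. When we reach $Q$, the boundaries of the pieces of later cells meet it in finitely many relatively open polytopes, by Proposition 4.2(2). Cut $Q$ by a finite $\operatorname{Aut}Q$-invariant family of hyperplanes that makes these polytopes unions of pieces.

Include in the family the hyperplanes on which two coordinates agree. Since $\operatorname{Aut}Q$ permutes coordinates, the stabilizer of each piece then fixes it pointwise. So each piece embeds, and its boundary maps onto a union of pieces of smaller dimension. ∎

A **twist** at a node is a matching of the vertical rays on its two sides, of the kind induced by a finite cylinder. In the flat local coordinates it has the form $\arg z+\arg w=\text{const}$. So it is the same as a ray in the tensor product of the two tangent lines, which is the extra datum recorded by $\underline{\mathcal M}_{g,P}$.

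Let $\underline{\mathcal M}^{bal}_{g,P}$ be the set of classes of balanced surfaces with a twist at each node. Its tiled graphs have vertical edges across the nodes as well. We define cells as in Section 4.1, and the second step of the collapse now keeps the twists. Rescaling preserves twists, so $x\mapsto\hat x$ defines a map $\underline\Psi$ to $\underline{\mathcal M}_{g,P}$.

**Theorem 5.5.** *The map $\underline\Psi:\underline{\mathcal M}^{bal}_{g,P}\to\underline{\mathcal M}_{g,P}$ is a homeomorphism lifting $\overline\Psi$.*

*Proof.* The proof of Proposition 4.2 applies if, before doubling, we replace each node by a cylinder of height $1$ with the given twist. So $\underline{\mathcal M}^{bal}_{g,P}$ is again a compact quotient of finitely many polytopes. The fibers over $x$ and over $\overline\Psi(x)$ are the same torus modulo the same automorphism group. Hence $\underline\Psi$ is bijective.

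Quasiconformal deformation away from the nodes, followed by plumbing, gives a holomorphic family. In this family the equation of each boundary divisor is the corresponding plumbing parameter times a unit. Its classifying map therefore lifts continuously to the real oriented blowups. In Step 5 of the proof of Proposition 4.2, the arguments of the plumbing parameters are the twists of the limit. So the convergence holds in $\underline{\mathcal M}_{g,P}$, and the continuity argument for Theorem 5.3 applies. ∎

**Remark 5.6.** On a compact subset of $\mathcal M_{g,P}$, the cycles of the Strebel graphs with unit perimeters have length bounded below. For small $\epsilon$ all these graphs are balanced and have no tight domains. So our orbicell decomposition can be made to agree with the classical one on any given compact set.

The gaps compare cylinders in different components of a nodal surface. For this reason the cells of a boundary stratum are in general not products of cells of smaller moduli spaces. We do not know whether the construction can be modified so that all gluing maps are cellular. Rossi and Salvatore [RS] raise the corresponding question in genus zero. The case $n=0$ is also not covered, since Theorem 3.1 and Lemma 3.3 use a puncture.
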